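\documentclass[amsmath,amssymb,prl,floatfix,preprint]{revtex4}
\usepackage{bm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}

\begin{document}

\title{The sharp law of Fermi acceleration in the driven elliptical billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a particle can be accelerated in a weakly driven elliptical billiard. The velocity of every trajectory is proved to grow at most like $n^{2/3}$ in the number of collisions, or like $t^2$ in time, and this rate is attained. The upper bound holds under an explicit condition, which for the standard breathing ellipse covers all amplitudes up to $0.3$. The accelerating trajectories exist at every amplitude and never cross the separatrix. They can be made to follow any sequence of large velocities whose increments per period are at most a small multiple of the square root of the velocity. In particular, one and the same billiard realizes every exponent in $(0,2/3]$.
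\end{abstract}
\maketitle

In 1949 Fermi suggested that cosmic rays owe their energy to repeated encounters with moving magnetic fields \cite{Fermi}. The unlimited gain of energy by a particle in a time-dependent environment now carries his name. Billiards with periodically moving walls are the basic models of this effect. One asks whether a given billiard accelerates at all and, if so, according to which law.

In the one-dimensional Fermi-Ulam model, invariant curves bound the velocity when the driving is smooth \cite{LL}. The same is true of the breathing circle \cite{circle}. If the static billiard is chaotic, acceleration is expected \cite{LRA}, and accelerating trajectories have been constructed from a horseshoe \cite{GT}. The general upper bound on the velocity is exponential in time \cite{GRT}.

The ellipse is integrable. Nevertheless, Lenz, Diakonos and Schmelcher \cite{LDS} discovered numerically that the mean velocity in the breathing ellipse grows like $n^\beta$, with $\beta$ between $0.17$ and $0.41$ depending on the amplitude. They attributed the effect to crossings of the separatrix. Later simulations found a crossover to $\beta=1/2$ \cite{Lenz09}, see also \cite{OR}. Dettmann, Fain and Turaev \cite{DFT} proved that an accelerating trajectory exists once a nonzero quartic deformation is added to the ellipse. Itin and Neishtadt described the scattering on resonances in the slowly deformed ellipse, where one passage changes the actions by an amount of order $\sqrt{|\bm v|}$ \cite{IN03}. For a rectangular billiard they showed numerically that passages through several resonances lead to acceleration \cite{IN12}.

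Here we find the maximal acceleration law of the exact ellipse. We prove that the resonant jumps can be made to add up forever, and that under weak driving nothing is faster. The first proof uses constrained minimization of the action, an idea taken from Mather and Bessi \cite{Mather,Bessi}. The second follows the strategy of Arnold and Neishtadt for two-frequency systems \cite{AKN}, which we carry through the separatrix and up to grazing collisions.

We begin with the setting and the results. The half-diameters $a(t)>b(t)>0$ are $C^\infty$ and $2\pi$-periodic, and the center and the directions of the axes are fixed. Put $c=\sqrt{a^2-b^2}$. We assume that the eccentricity $\varepsilon=c/a$ is not constant and has finitely many intervals of monotonicity per period. The billiard of Ref.~\cite{LDS} is
\begin{equation}\label{drive}
a=2+C\sin t,\qquad b=1+C\sin t,\qquad 0<C<1 .
\end{equation}
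The constants implied by $O$, $\lesssim$ and $\asymp$ may depend on the driving. We prove two statements.

(i) \textit{There are $c_0,V_*>0$ with the following property. For every sequence $V_N\ge V_*$, $N\ge0$, with $|V_{N+1}-V_N|\le c_0\sqrt{V_N}$, there is a trajectory with}
\[
|\bm v(2\pi N)|=V_N+O(\sqrt{V_N}).
\]
\textit{It is a librator at all times, and $|\bm v|\asymp V_N$ throughout the $N$th period.}

(ii) \textit{Suppose that}
\begin{equation}\label{cond}
\varepsilon_{\max}<R_*(\varepsilon_{\min}),\qquad
R_*=\frac{2\kappa}{1+\kappa},\qquad
\kappa(\varepsilon)=\frac\pi4\sum_{n\ge0}\binom{1/2}{n}^2\Big(\frac{\varepsilon^2}{2-\varepsilon^2}\Big)^{2n}.
\end{equation}
\textit{Then every trajectory, as long as it is defined, satisfies}
\begin{equation}\label{upper}
|\bm v(t)|\lesssim 1+|\bm v_0|+t^2,\qquad |\bm v_n|\lesssim 1+|\bm v_0|+n^{2/3}.
\end{equation}

In (i) one may take $V_N=V_*+c_1N^\alpha$ with $0<\alpha\le2$ and $c_1$ small. Such a trajectory has $\asymp V_N$ collisions in the $N$th period, so $|\bm v_n|\asymp n^{\alpha/(1+\alpha)}$. Hence, under condition \eqref{cond}, \textit{the positive exponents $\beta$ realized by trajectories are exactly those in $(0,2/3]$.}

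The function $R_*$ is increasing, and we shall see that $R_*(\varepsilon)>\varepsilon$. Thus \eqref{cond} holds for every sufficiently weak driving of a noncircular ellipse. For the law \eqref{drive} it holds for all $C\le0.3$, see Table~I.

\begin{table}
\caption{The two sides of condition \eqref{cond} for the four smallest amplitudes of Ref.~\cite{LDS}.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$C$&0.05&0.10&0.20&0.30\\
$\varepsilon_{\max}$&0.8733&0.8807&0.8958&0.9113\\
$R_*(\varepsilon_{\min})$&0.9213&0.9192&0.9155&0.9122
\end{tabular}
\end{ruledtabular}
\end{table}

Both proofs use a frame in which the foci are at rest. We apply the scaling transformation $\bm X=\bm x/c$, $d\tau=dt/c^2$ \cite{BK}, and denote $d/d\tau$ by a dot. The new velocity is $\bm V=c\bm v-(dc/dt)\bm x$. The reflection law is unchanged, and between collisions the particle feels the bounded force $-c^3(d^2c/dt^2)\bm X$. In the elliptic coordinates $\bm X=(\sqrt{1+\sigma}\cos\theta,\sqrt\sigma\sin\theta)$ the wall is $\sigma=s(\tau)=\varepsilon^{-2}-1$.

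Let us first put the classical solution of the static billiard \cite{Berry,CF} into a convenient form. On a straight line, use the parameter $du=d(\text{length})/(\sigma+\sin^2\theta)$. Separation of variables gives
\begin{equation}\label{sep}
\frac{d\theta}{du}=p,\qquad p^2=\lambda+\sin^2\theta,\qquad
\Big(\frac{d\sigma}{du}\Big)^2=4\sigma(1+\sigma)(\sigma-\lambda).
\end{equation}
Here $\lambda\in[-1,s]$ is the product of the angular momenta about the foci at unit speed. Librators have $\lambda<0$, rotators have $\lambda>0$, and $\lambda=s$ is grazing motion. The pair $(\theta,p)$ moves like a pendulum and is unchanged by a reflection. We identify states that are mirror images in the axes, and measure $u$ from $\theta=\pi/2$. Define
\begin{gather*}
P(\lambda)=\int_0^\pi(\lambda+\sin^2\theta)_+^{1/2}d\theta,\qquad T=2P_\lambda,\qquad
j(\lambda,s)=\sqrt{\frac{s-\lambda}{s(1+s)}},\\
G(\lambda,s)=\lim_{\Sigma\to\infty}\Big[2\sqrt\Sigma-\int_s^\Sigma j(\lambda,\sigma)\,d\sigma\Big],\qquad
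\delta=2G_\lambda=\int_s^\infty\frac{d\sigma}{\sqrt{\sigma(1+\sigma)(\sigma-\lambda)}} .
\end{gather*}
The function $p^2(u)$ has period $T$ and mean $\Pi=P/T$. Note that $G_s=j$ and that $G$ is smooth across the separatrix.

Now prolong a chord to a full line. By \eqref{sep}, the two parts outside the billiard take the total $u$-time $\delta$. At the two ends of the line, $p$ equals the angular momentum and the values of $\theta$ differ by $\pi$. Therefore the collision map is $u'=u-\delta$, where a prime denotes the image under the static map. Subtracting the outer parts from the length of the line inside $\sigma\le\Sigma$ gives the chord length $\ell$. With $x=u/T \bmod 1$, $f=p^2-\Pi$ and $Z=\int_0^uf\,du$, we obtain
\begin{equation}\label{static}
x'=x-\rho,\quad \rho=\frac\delta T,\qquad
\ell=G-\int_{u-\delta}^up^2du=\bar\ell+Z'-Z,\quad \bar\ell=G-\rho P .
\end{equation}

The solution of \eqref{sep} is a Jacobi function. Its modulus is given by $k^2=1+\lambda$ for librators and by $k^2=1/(1+\lambda)$ for rotators. Let $e^{-\gamma}$ be the nome and $\mathrm e(x)=e^{2\pi ix}$. The Fourier series of $\mathrm{dn}^2$ \cite{WW} gives
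\begin{equation}\label{fourier}
f=\sum_{m\ne0}f_m\,\mathrm e(mx),\qquad f_m=\frac{2\pi^2m}{T^2\sinh m\gamma}.
\end{equation}

Clearly $\rho_s<0$. By the equality of the two real period integrals of a cubic, $T$ equals the integral defining $\delta$ with the lower limit $\max(\lambda,0)$. This has two consequences. First, $\rho_\lambda<0$ for librators, because the logarithmic $\lambda$-derivative of the integrand decreases with $\sigma$. Second, near grazing $1-\rho$ is $j$ times a smooth positive function of $(j,s)$. At grazing $\bar\ell=0$, so nearby $G=P+\int_\lambda^sj\,d\sigma$, which is also smooth in $(j,s)$.

The ratio $R=P/G$ satisfies $R_\lambda=T\bar\ell/(2G^2)>0$. It increases from $0$ to $1$, and it equals $\varepsilon$ on the separatrix. The rotators with $\rho=1/2$ are the orbits of period four. For them $\lambda=s^2/(1+2s)$, $\bar\ell=\sqrt{1+2s}$, and $2P$ is the perimeter of the caustic, whose axes have the ratio $1-\varepsilon^2$. The Gauss-Kummer series for this perimeter gives $P/\bar\ell=2\kappa$. So $R=R_*(\varepsilon)$ on these orbits, and in particular $R_*(\varepsilon)>\varepsilon$. Condition \eqref{cond} says that the separatrix and the period-four orbits sweep disjoint intervals of $R$.

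Next we switch on the driving. At a collision, let $W$ be the speed relative to the wall, and let $\alpha\in[0,\pi]$ be the angle between the relative velocity and the tangent. Put $p=\sqrt{s+\sin^2\theta}\,\cos\alpha$ and $\lambda=p^2-\sin^2\theta$. Then $j$ is a smooth function of the state $z=(\theta,\alpha,s)$, and $j\asymp\sin\alpha\asymp\ell$.

The collision map is smooth in $(\theta,\alpha,\tau,1/W)$ near $1/W=0$, up to and including grazing, where it is the identity. To see this, write the equation of the wall along the flight in the rescaled time $W\Delta\tau$ and divide out the trivial root. At $1/W=0$ the remaining equation is linear with nonzero slope, so the implicit function theorem applies. In particular all increments and all Taylor remainders contain a factor $j$. To first order,
\begin{equation}\label{step}
\begin{gathered}
\Delta\tau=\frac\ell W+O\Big(\frac j{W^2}\Big),\qquad
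\Delta W=-\dot sj+O\Big(\frac jW\Big),\\
\Delta\lambda=\frac{\dot sj}{W}(p^2+p'^2)+O\Big(\frac j{W^2}\Big).
\end{gathered}
\end{equation}
Indeed, the normal velocity $u_w$ of the wall obeys $u_w\sin\alpha=\dot sj/2$. The speed therefore drops by $\dot sj/2$ when we leave the rest frame of the wall, and again when we enter it at the next collision. Both changes of frame preserve $(\lambda+\sin^2\theta)\times(\text{speed})^2$. The force contributes only to the remainders.

For the actions $I=WP$ and $J=WG$, Eqs.~\eqref{static} and \eqref{step} yield
\begin{equation}\label{actions}
\begin{aligned}
\Delta I&=\dot sj\,\tfrac T2(f+f')+O(j/W),\\
\Delta J&=\dot sj\Big[\tfrac\delta2(p^2+p'^2)-\int_{u-\delta}^up^2du\Big]+O(j/W).
\end{aligned}
\end{equation}
The square bracket equals $\frac\delta2(f+f')+Z'-Z$. The formula for $I$ is uniform away from the separatrix. The formula for $J$ is uniform everywhere.

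Let us now prove statement (i). The first step is to replace the collision map by a smooth convex Hamiltonian flow. Fix $R_0\in(0,\varepsilon_{\min})$ and consider $R$ close to $R_0$, so that $\lambda$ stays in a compact part of $(-1,0)$. We say that a function has order $m$ if it is $W^m$ times a smooth function of $1/W$, $\lambda$ and the periodic variables.

The collision map preserves the Poincar\'e-Cartan form $Wp\,d\theta-E\,d\tau$ up to the differential of the action of the flight. Here $E$ is $(W^2-u_w^2)/2$ plus the potential of the force. We redefine $W=\sqrt{2E}$, keeping $Wp$ fixed. This relative change of order $-2$ does not affect \eqref{step}. We also replace $\tau$ by $\tau-Z/W$. Since $p\,d\theta=P\,dx+dZ$, the form becomes $I\,dx-E\,d\tau$ up to an exact term, and now $\Delta\tau=\bar\ell/W+O(W^{-2})$.

As a function of $(I,E,\tau)$, the action $J$ satisfies
\begin{equation}\label{dJ}
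dJ=\rho\,dI+(\bar\ell/W)\,dE+Wj\dot s\,d\tau .
\end{equation}
Let $\Phi^y$ be the flow with Hamiltonian $-J$. By \eqref{step} and \eqref{dJ}, the collision map is $\Phi^1\circ\Xi$, where the exact symplectic map $\Xi$ displaces $x,I,\tau,E$ by amounts of order $-1,0,-2,0$. The leading terms of the first three displacements contain the factor $\dot s$, since this is how the driving enters both maps at first order.

Denote the image under $\Xi$ by a hat. The generating function of $\Xi$ is single valued and satisfies
\[
dS=(I-\hat I)\,dx+(\hat x-x)\,d\hat I-(E-\hat E)\,d\tau-(\hat\tau-\tau)\,d\hat E .
\]
This form is smooth at $1/W=0$, except possibly for a multiple of $dW/W$ whose coefficient contains the factor $\dot s$. Closedness makes that coefficient constant. It is therefore zero, and $S$ has order $0$.

Let $\Xi^y$ be generated by $\omega(y)S$, where $\omega=0$ near $y=0$ and $\omega=1$ near $y=1$. Then $\Phi^y\circ\Xi^y$ has a Hamiltonian $-\mathcal J$, with $\mathcal J-J$ of order $0$, which extends smoothly and $1$-periodically in $y$. Its orbits are the characteristics of $I\,dx+\mathcal J\,dy-E\,d\tau$. We solve for $E$ and take $\tau$ as the time. With $\bm I=(I,\mathcal J)$ and $\bm\phi=(x,y)$ this gives
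\begin{equation}\label{ham}
E=H_0(\bm I,\tau)+H_1(\bm I,\bm\phi,\tau),\qquad \nabla H_0=(W/\bar\ell)(-\rho,1).
\end{equation}
At integer $y$, the orbits of \eqref{ham} are exact collision sequences of the billiard.

The function $H_0$ is homogeneous of degree two in $\bm I$. Its level curves have slope $\rho$, which decreases with $I$ because $\rho_\lambda<0$. Hence the Hessian of $H_0$ is positive definite. The function $H_1$ has order $1$, and the $x$-dependent harmonics of its leading term contain the factor $\dot s$. The Lagrangian is accordingly $L_0+L_1$, where $L_1$ has order $1$ and the same leading term as $-H_1$.

The second step is to choose a reference path. At fixed $R$ one has $d\lambda/ds=2j\Pi/\bar\ell>0$, and thus
\begin{equation}\label{mono}
d\rho/ds<0\quad\text{at fixed }\bm I .
\end{equation}
Inside the first period, fix a closed interval on which $\dot s\ne0$. Choose two times $\tau_1,\tau_2$ in it at which the ray $R=R_0$ has rational rotation numbers $l_i/q_i$, written in lowest terms. The denominators will be taken large but fixed. The vectors $\bm k_i=(q_i,l_i)$ are linearly independent. Let $\tau_{N,i}$ be the corresponding times in the $N$th period.

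On the ray, at the start of a period, $J/(W/c)$ is a fixed constant. Let $A_N$ be $V_N$ times this constant, and write
\[
(A_{N+1}-A_N)(R_0,1)=F_{N,1}\bm k_1+F_{N,2}\bm k_2,\qquad |F_{N,i}|\lesssim c_0\sqrt{A_N}.
\]
Let $\bar{\bm I}(\tau)$ be the step function that starts at $A_0(R_0,1)$ and jumps by $F_{N,i}\bm k_i$ at $\tau_{N,i}$. Put $\bar{\bm\phi}=\int_0^\tau\nabla H_0(\bar{\bm I},\tau)\,d\tau$. Within the $N$th period we abbreviate $A=A_N$. Since $|\bm v|=W/c+O(1)$, it suffices to find an orbit with $\bm I=\bar{\bm I}+O(\sqrt A)$.

Write $\bm\phi=\bar{\bm\phi}+\bm\psi$. Up to $\bar{\bm I}\cdot\dot{\bm\psi}$ and a function of $\tau$, the Lagrangian equals
\[
\mathcal L=\tfrac12\dot{\bm\psi}\cdot M(\tau)\dot{\bm\psi}+A\,U(\bar{\bm\phi}+\bm\psi,\tau)+\varrho .
\]
Here $M$ is uniformly positive definite, and $AU$ is the leading part of $L_1$ at the reference velocity, with its angular mean removed. We cut off smoothly, at $|\dot{\bm\psi}|\asymp A^{3/4}$, the part of $\varrho$ that vanishes at $\dot{\bm\psi}=0$. Then
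\[
|\varrho|\lesssim1+|\dot{\bm\psi}|+A^{-1/4}|\dot{\bm\psi}|^2,\qquad
|\varrho_{\dot\psi\dot\psi}|\lesssim A^{-1/4},\qquad |\mathcal L_\psi|\lesssim A .
\]
So $\mathcal L$ is defined for all velocities and is uniformly convex.

Over a finite number of periods, with free ends, we minimize
\begin{equation}\label{functional}
\int\mathcal L\,d\tau-\sum F_{N,i}\,\bm k_i\cdot\bm\psi(\tau_{N,i})
\quad\text{subject to}\quad \bm k_i\cdot\bm\psi(\tau_{N,i})\in\mathcal B_{N,i}.
\end{equation}
The $\mathcal B_{N,i}$ are closed intervals of length one that contain $0$; they are specified below. Put $e_N=\int|\dot{\bm\psi}|^2d\tau$ over the $N$th period. The two constraints in that period imply $|\bm\psi|^2\lesssim1+e_N$ there. A minimizer therefore exists by the direct method.

The third step is to bound $e_N$. For any path, over one period,
\begin{equation}\label{aver}
\Big|\int AU(\bar{\bm\phi}+\bm\psi,\tau)\,d\tau\Big|\lesssim A^{1/2}+A^{1/4}e_N^{1/2}.
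\end{equation}
To prove this, take a harmonic $U_{\bm k}\mathrm e(\bm k\cdot\bm\phi)$ on an interval where $\bar{\bm I}$ is constant. Put $\nu=\bm k\cdot\nabla H_0(\bar{\bm I},\tau)/A$ and $\chi=AU_{\bm k}\nu/(1+A\nu^2)$. Then
\[
AU_{\bm k}\,\mathrm e(\bm k\cdot\bm\phi)=
\frac{\chi}{2\pi i}\frac{d}{d\tau}\mathrm e(\bm k\cdot\bm\phi)
+\Big[\frac{AU_{\bm k}}{1+A\nu^2}-\chi\,\bm k\cdot\dot{\bm\psi}\Big]\mathrm e(\bm k\cdot\bm\phi).
\]
If the harmonic does not depend on $x$, then $|\nu|\gtrsim1$. Otherwise $U_{\bm k}$ contains the factor $\dot s$, and \eqref{mono} gives $\int|\dot s|(1+A\nu^2)^{-1}d\tau\lesssim A^{-1/2}$. In both cases $\sup|\chi|$, $\int|\dot\chi|$, $\int|\chi|^2$ and $\int A|U_{\bm k}|/(1+A\nu^2)$ are $O(\sqrt A)$, with constants that decay rapidly in $\bm k$. Integration by parts and the Cauchy-Schwarz inequality yield \eqref{aver}.

Thus the $N$th period contributes to \eqref{functional} an amount comparable to $e_N$, up to $O(\sqrt{A_N})$. Compare the minimizer with its product with a cutoff that vanishes on the periods $N-m,\dots,N+m$ and rises linearly to one on the two adjacent periods. This product satisfies the constraints. For $E_m=\sum_{|N'-N|\le m}e_{N'}$ we get
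\[
E_m\lesssim E_{m+1}-E_m+(m+1)(\sqrt{A_N}+m).
\]
Hence $E_m\le\vartheta E_{m+1}+O\big((m+1)(\sqrt{A_N}+m)\big)$ with a fixed $\vartheta<1$. The sequence $E_m$ is eventually constant, so iteration gives
\begin{equation}\label{energy}
e_N\lesssim\sqrt{A_N}.
\end{equation}
This bound is uniform in the number of periods, in the choice of the intervals $\mathcal B_{N,i}$, and in $c_0\le1$.

The fourth step is to show that no constraint is active. Fix $(N,i)$ and drop these indices. Let $\mathcal U(\xi)=\sum_{n\ne0}U_{n\bm k}\,\mathrm e(n\xi)$ be the resonant part of $U$ on the ray at the time $\tau_i$. We compute the change of $I$ during $q$ collisions on the resonant torus in two ways. By \eqref{ham} its leading term is $(qA\bar\ell/W)\,\partial_x\mathcal U(qx)$. By \eqref{actions} it is $q\dot sjT\sum_{n\neq0}f_{nq}\mathrm e(nqx)$. Hence, by \eqref{fourier},
\begin{equation}\label{harm}
|U_{n\bm k}|\asymp1/\sinh(|n|q\gamma),
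\end{equation}
uniformly in $n$ and $q$.

Introduce the stretched time $\eta=\sqrt A\,(\tau-\tau_{N,i})$ on a window $|\eta|\le Y^2$ with $Y$ large. We write $o(1)$ for terms that vanish as $c_0\to0$ and $V_*\to\infty$ at fixed $q_1,q_2,Y$. On the window,
\[
\bm k\cdot\bar{\bm\phi}=\xi_0+\varpi\eta^2+o(1),
\]
where $|\varpi|\asymp q$ by \eqref{mono}. By \eqref{energy}, $\int|\bm\psi_\eta|^2d\eta$ is bounded. The harmonics that are not multiples of $\bm k$ rotate in $\eta$ at a rate of order $\sqrt A$, so they average out for such paths. With $\xi(\eta)=\xi_0+\bm k\cdot\bm\psi$, the contribution of the window to \eqref{functional}, divided by $\sqrt A$, is therefore
\begin{equation}\label{window}
\int\Big[\tfrac12\bm\psi_\eta\cdot M\bm\psi_\eta+\mathcal U(\xi+\varpi\eta^2)\Big]d\eta+o(1).
\end{equation}
Define the $1$-periodic function $\Gamma(\xi)=\int_{-\infty}^\infty\mathcal U(\xi+\varpi\eta^2)\,d\eta$. Its first harmonic is a Fresnel integral, so \eqref{harm} gives
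\begin{equation}\label{osc}
\max\Gamma-\min\Gamma\gtrsim q^{-1/2}e^{-q\gamma}.
\end{equation}
We choose $\mathcal B$ so that both ends of $\xi_0+\mathcal B$ are maximum points of $\Gamma$.

Suppose that the minimizer has $\xi(0)$ at one of these ends. Replace $\bm\psi$ on $|\eta|\le Y$ by a constant, within distance one of $\bm\psi(0)$, for which $\xi$ is a minimum point of $\Gamma$ in $\xi_0+\mathcal B$. On $Y\le|\eta|\le Y^2$, add to $\bm\psi$ the affine corrections that make the path continuous and vanish at $\pm Y^2$. They have size $O(Y^{1/2})$, and they change the kinetic term there by $O(Y^{-1/2})$.

To compare the potential terms, put $\Gamma_\eta(\xi)=\int_\eta^\infty\mathcal U(\xi+\varpi\tilde\eta^2)\,d\tilde\eta$ for $\eta\ge0$, and similarly for $\eta\le0$. Both $\Gamma_\eta$ and $\partial_\xi\Gamma_\eta$ are $O(e^{-q\gamma}/(1+\eta))$, uniformly in $q$. Along any path,
\[
\mathcal U(\xi+\varpi\eta^2)=-\frac d{d\eta}\Gamma_\eta(\xi(\eta))+\partial_\xi\Gamma_\eta\;\bm k\cdot\bm\psi_\eta .
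\]
So for both paths the potential integral over $Y\le|\eta|\le Y^2$ is $O(Y^{-1/2})$. On $|\eta|\le Y$ the new path contributes $\min\Gamma+O(1/Y)$ to \eqref{window}. On the same interval the potential integral of the minimizer is
\[
\max\Gamma+O(qe^{-q\gamma}\|\bm\psi_\eta\|_2)+O(1/Y),
\]
and its kinetic term is $\gtrsim\|\bm\psi_\eta\|_2^2$. Completing the square, we see that minimality requires
\[
\max\Gamma-\min\Gamma\le O(q^2e^{-2q\gamma})+O(Y^{-1/2})+o(1),
\]
where the first constant is independent of $q$. This contradicts \eqref{osc} if we take first $q_1,q_2$ large, then $Y$ large, and finally $c_0$ small and $V_*$ large.

The minimizer is thus a free critical point. Its momentum $\mathcal L_{\dot\psi}$ jumps by $-F_{N,i}\bm k_i$ at $\tau_{N,i}$, so $\bm I=\bar{\bm I}+\mathcal L_{\dot\psi}$ is continuous. Between the jumps, the derivative of $\mathcal L_{\dot\psi}$ is $O(A)$, and its square has integral $O(\sqrt A)$ by \eqref{energy}. These two bounds force $|\mathcal L_{\dot\psi}|\lesssim\sqrt A$, and hence $|\dot{\bm\psi}|\lesssim\sqrt A$. The cutoff is never reached, and we have a true orbit with $\bm I=\bar{\bm I}+O(\sqrt A)$. Finally let the number of periods tend to infinity and take a limit point of the initial conditions. This proves (i).

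We turn to statement (ii), where the main danger is capture into a resonance. By \eqref{step}, the leading change of $\rho$ per collision is $(\dot s/W)[j\rho_\lambda(p^2+p'^2)+\rho_s\ell]$. If $\rho$ is a fraction with reduced denominator $q$, the mean of the bracket over $q$ collisions is
\begin{equation}\label{D}
D=2j\rho_\lambda\langle p^2\rangle_q+\rho_s\bar\ell,\qquad
\langle p^2\rangle_q=\frac1q\sum_{n=1}^qp^2(x+n/q).
\end{equation}
For librators $D<0$. For rotators we write $D=2j\rho_\lambda(\langle p^2\rangle_q-B)$. We claim that $\rho_\lambda>0$ and that on the resonance
\begin{equation}\label{nocap}
\langle p^2\rangle_q-B\gtrsim q^{-2}\qquad\text{for all $x$ and all }q\ge3,
\end{equation}
uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

To verify this, fix $\lambda$ and regard $\mu=s-\lambda$ as a function of $y=\delta/2\in(0,T/2)$. Put $w=T/2-y$. By \eqref{sep}, $\mu(y)=(1+\lambda)\,\mathrm{cs}^2(\sqrt{1+\lambda}\,y)$. We use the standard identities \cite{WW}
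\[
\mu(y)\mu(w)=p^2(u)\,p^2(u+T/2)=\lambda(1+\lambda),\qquad
\frac{d\Psi}{dy}=-(\mu+\Pi),
\]
where $\Psi(y)=\frac d{dy}\ln\vartheta_1(\pi y/T)$ and $\Psi(T/2)=0$. They give $T_\lambda=-\frac12\int_0^T p^{-2}du=-P/[2\lambda(1+\lambda)]$. Differentiating $\bar\ell$ and $T\rho_\lambda=\delta_\lambda-\rho T_\lambda$, we find
\[
\frac{d\bar\ell}{dy}=-2(\mu(y)+\Pi),\qquad
\frac{d(T\rho_\lambda)}{dy}=\frac1{\mu(y)}-\frac{2T_\lambda}T=\frac{\mu(w)+\Pi}{\lambda(1+\lambda)} .
\]
Since $\bar\ell$ vanishes at $y=T/2$ and $\rho_\lambda$ vanishes at $y=0$, it follows that
\[
\bar\ell=2\Psi(y),\qquad T\rho_\lambda=\frac{\Psi(w)}{\lambda(1+\lambda)}>0,\qquad
B=\frac{\mu(w)\Psi(T/2-w)}{\Psi(w)} .
\]

Now let $S=\sin^2(\pi w/T)$ and $\xi_n=S/\sinh^2n\gamma$. The product formulas for $\vartheta_1$ and $\vartheta_2$ show that, up to a factor independent of $w$,
\[
B\propto\prod_{n\ge1}\Big(\frac{1-S/\cosh^2n\gamma}{1+\xi_n}\Big)^2\;
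\frac{1+2\sum_{n\ge1}(1-S)/(\cosh^2n\gamma-S)}{1+2\sum_{n\ge1}\xi_n/(1+\xi_n)} .
\]
Every factor decreases with $w$, and $B\to\Pi$ as $w\to0$. Consequently
\begin{equation}\label{Bbound}
B\le\frac{\Pi}{(1+\xi_1)(1+3\xi_1)} .
\end{equation}
On the resonance $w=(1-\rho)T/2\ge T/(2q)$, so it suffices to treat $w=T/(2q)$.

Put $\zeta=q\gamma$. By \eqref{fourier}, $\langle p^2\rangle_q$ is a constant plus a positive multiple of $\mathrm{dn}^2$ with nome $e^{-\zeta}$. Its minimum is at $u=w$, where the Fourier series alternates with decreasing terms. Legendre's relation gives $\Pi\ge2\pi^2/(\gamma T^2)$. Therefore
\begin{equation}\label{pbound}
\langle p^2\rangle_q\ge\Pi\,(1-2\zeta/\sinh\zeta).
\end{equation}
Equations \eqref{Bbound} and \eqref{pbound} give \eqref{nocap} for large $q$. By compactness it remains to show that $\langle p^2\rangle_q>B$ for each $q\ge3$. We distinguish two cases.

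Let first $\zeta\ge5$. Since $q\sin(\pi/2q)\ge3/2$ and $q\sinh(\zeta/q)\le3\sinh(\zeta/3)$, we have $\xi_1\ge\xi_*=1/[4\sinh^2(\zeta/3)]$. So it suffices that
\[
1-\frac1{(1+\xi_*)(1+3\xi_*)}>\frac{2\zeta}{\sinh\zeta}.
\]
At $\zeta=5$ the left side exceeds $0.136$ and the right side is below $0.135$. The left side is concave in $\xi_*$ and vanishes at $0$, so its logarithmic $\zeta$-derivative is at least $-\frac23\coth\frac53>-0.72$. That of the right side is below $-0.8$. The inequality therefore holds for all $\zeta\ge5$.

Let now $\zeta\le5$. Rescale $u$ so that $T=\pi^2/\gamma$, which multiplies $p^2$, $\mu$ and $B$ by a common factor. Then $w=\pi^2/(2\zeta)\ge\pi^2/10$, and the partial fraction expansions read
\begin{align*}
p^2(u)&=\Pi-2/T+\sum_{n\in\mathbb Z}\sech^2(u+nT),\\
\mu(w)&=\sum_{n\in\mathbb Z}\big[\csch^2(w+nT)-\csch^2(T/2+nT)\big]\le\csch^2w,\\
\Psi(w)&=\coth w-2w/T-\sum_{n\ge1}\big[\coth(nT-w)-\coth(nT+w)\big].
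\end{align*}
As $\Pi\ge2/T$, the first line gives $\langle p^2\rangle_q\ge(2/q)\sech^2w$. The sum in the third line lies between $0$ and $\coth(T-w)-1$. Hence
\[
\frac B{\langle p^2\rangle_q}\le
\frac{\coth^2w\,\{1+q[\coth((q-1)w)-1]\}}{2\{\coth w-1/q-[\coth((2q-1)w)-1]\}}
\le\frac{1.119\,\coth^2w}{2(\coth w-0.334)} .
\]
The last expression increases with $\coth w\in(1,1.323)$ and stays below $0.991$. This proves \eqref{nocap}.

For $q=2$ the argument gives nothing, and this is where condition \eqref{cond} enters. It allows us to choose $\varepsilon_{\max}<R_1<R_2<R_*(\varepsilon_{\min})$, and a smooth function $Q(I,J)\asymp W$, homogeneous of degree one, with
\[
Q=J\ \text{ for } R\le R_1,\qquad Q=J-I/2\ \text{ for } R\ge R_2 .
\]
Then $Q$ is smooth on the whole state space. By \eqref{actions}, $\Delta Q=\dot s\,h(z)+O(j/W)$, where
\begin{equation}\label{h}
h=jT\sum_{m\ne0}f_m\Big[(Q_I+\rho Q_J)\frac{1+\mathrm e(-m\rho)}2+Q_J\frac{\mathrm e(-m\rho)-1}{2\pi im}\Big]\mathrm e(mx).
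\end{equation}
On the period-four torus $Q_I+\rho Q_J=0$, so all resonant (even) harmonics of $h$ vanish there.

Consider any trajectory with a large initial speed $W$, during at most one period. By \eqref{step} its speed stays comparable to $W$, and $\sum j_n\lesssim W$. We shall show that
\begin{equation}\label{goal}
\Big|\sum_n\dot s_n\,h(z_n)\Big|\lesssim\sqrt W .
\end{equation}
We may assume that $\dot s$ does not change sign. Put $g_n=j_n(|\dot s_n|+1/W)$. The true and the static images differ by $|z_{n+1}-z_n'|\lesssim g_n/W$. We split $h$ by a smooth dyadic partition of unity in $\lambda$ into a core $|\lambda|\lesssim W^{-1/2}$ and one-sided shells $|\lambda|\asymp d$, with $W^{-1/2}\le d\le1$.

By \eqref{step}, $\lambda$ is monotone up to a total error $O(1/W)$. Summing its increments gives
\begin{equation}\label{cross}
\sum_{|\lambda_n|\lesssim d}|\dot s_n|\,j_n\,p_n^2\lesssim dW .
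\end{equation}
In the core $Q=J$ and $j\asymp1$. Along the pendulum motion, $p^2+\sin^2\theta$ changes by a bounded factor in a bounded $u$-time. So \eqref{actions} gives $|h|\lesssim p^2+|\lambda|$ there. By \eqref{cross}, the core contributes $O(\sqrt W)$ to \eqref{goal}.

On a shell put $\Omega=dW$ and $\Lambda=1+\ln(1/d)$. The asymptotics of complete elliptic integrals give $T\asymp\Lambda$, $\rho\asymp1/\Lambda$ and $\gamma\gtrsim1/\Lambda$. For small $d$ they also give $|\rho_\lambda|\asymp1/(d\Lambda^2)$. Each $\lambda$-derivative of $T$, $\rho$ or $e^{-\gamma}$ costs at most a factor $1/d$ and a power of $\Lambda$; near grazing we use the smooth variables $(j,s)$ instead. The pendulum flow expands by at most $e^{T/2}\lesssim d^{-1/2}$ in half a period, and it crosses $\theta=\pi/2$ with speed $\sqrt{1+\lambda}$. Hence $|\nabla x|\lesssim d^{-1}(1+\lambda)^{-1/2}$. The singularity at $\lambda=-1$ is compensated by $f_m=O(1+\lambda)$.

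We split the $m$th harmonic of \eqref{h} further, by a partition of unity in $m\rho$. By complex conjugation it suffices to take $m>0$. This produces at most $m+1$ pieces $H$, each supported where $|m\nu|\le2/3$, with $\nu=\rho-r$ and $r=l/m\in[0,1]$. From now on $\mathcal M$ denotes a constant times a fixed power of $m\Lambda$, which may change from line to line, and $\mathcal E=\mathcal M e^{-c_2m/\Lambda}$ with a fixed $c_2>0$. By \eqref{fourier} and the bounds just stated, $|H|\le j\mathcal E$ and $H$ has Lipschitz constant at most $\mathcal E/d$. In the same way, $p^2$ after at most $\mathcal M$ static steps has Lipschitz constant at most $\mathcal M/d$. It suffices to prove
\begin{equation}\label{piece}
\Big|\sum_n\dot s_nH(z_n)\Big|\le\mathcal E\sqrt\Omega .
\end{equation}
Indeed, the sum over $l$ and $m$ then gives $\sqrt{dW}$ times a power of $\Lambda$, and the sum over dyadic $d$ is $O(\sqrt W)$.

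We need two bounds on the time spent in various regions. The first is
\begin{equation}\label{occ1}
\sum_{\text{shell}}g_n\lesssim\Lambda\Omega ,
\end{equation}
which also holds for a slightly enlarged shell. For $d\asymp1$ it follows from $\sum j_n\lesssim W$. For small $d$, the true orbit follows the static one for $O(\Lambda)$ steps, because $\Omega\ge\sqrt W$ exceeds any fixed power of $\Lambda$. Since $\delta\asymp1$, one of these steps has $p^2\gtrsim1$. Meanwhile $\dot s$ changes by $O(\Lambda/W)$. So \eqref{occ1} follows from \eqref{cross}.

If $\sqrt\Omega$ is below a fixed power of $m\Lambda$, then \eqref{occ1} already implies \eqref{piece}. We may therefore assume that $\mathcal M\ll\sqrt\Omega$ for every $\mathcal M$ occurring below.

Call $r$ exceptional if $r=0$, if $r=1$, or if $r=1/2$ and the shell consists of rotators. The second bound is that, for all other $r$,
\begin{equation}\label{occ2}
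\sum_{\text{shell},\ |m\nu_n|\le3/4}\frac{g_n}{1+\Omega\nu_n^2}\le\mathcal M\sqrt\Omega .
\end{equation}
Let $q$ be the reduced denominator of $r$. For $|\nu|\le1/\mathcal M$, the function $D$ in \eqref{D} has the sign of $\lambda$, and $|D|\ge1/(\mathcal Md)$. For librators with $d\asymp1$ this is clear, and for rotators with $d\asymp1$ it follows from \eqref{nocap}. For small $d$ we have $q\ge1/r\gtrsim\Lambda$, so the $q$ points in \eqref{D} have bounded spacing in $u$. Then $\langle p^2\rangle_q\gtrsim1/\Lambda$, and the first term of $D$ dominates the bounded second one.

For $|m\nu|\le0.95$ we have $j\gtrsim1/m$. Comparing $q$ true steps with $q$ static steps there, we obtain
\[
\rho_{n+q}-\rho_n=\frac{q\dot s_n}{W_n}D(z_n)
+\mathcal M\,O\Big(\frac{g_n|\nu_n|}\Omega+\frac{g_n}{\Omega^2}+\frac1{\Omega W}\Big).
\]
Let $\mathcal G=\pm\,\tilde\omega\arctan(\sqrt\Omega\,\nu)$, with the sign of $\lambda\dot s$. The cutoff $\tilde\omega$ equals one on the set in \eqref{occ2}, and it is supported in a slightly larger shell with $|m\nu|\le0.9$. Taylor's formula gives
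\[
\mathcal G(z_{n+q})-\mathcal G(z_n)\ge
\frac{\tilde\omega(z_n)\,|\dot s_n|}{\mathcal M\sqrt\Omega\,(1+\Omega\nu_n^2)}
-\mathcal M\Big(\frac{g_n}\Omega+\frac1W\Big).
\]
The error term is needed only next to the support of $\tilde\omega$. It also absorbs the main term where $|\nu_n|>1/\mathcal M$. Now sum over $n$. The left side telescopes to $O(q)$, and the errors sum to at most $\mathcal M$ by \eqref{occ1}. This proves \eqref{occ2}.

We can now sum by parts. For nonexceptional $r$, write
\[
H=\chi(z')-\chi(z)+\frac H{1+\Omega\nu^2},\qquad
\chi=\frac{H}{\mathrm e(-m\nu)-1}\,\frac{\Omega\nu^2}{1+\Omega\nu^2}.
\]
Then $|\chi|\le\mathcal E\sqrt\Omega$ and $|\nabla\chi|\le(\mathcal E/d)[\sqrt\Omega+\Omega/(1+\Omega\nu^2)]$. Replace $z_n'$ by $z_{n+1}$. This moves $\nu$ by much less than $\Omega^{-1/2}$. Since $\dot s$ has bounded variation, we get
\[
\Big|\sum\dot s_nH(z_n)\Big|\le
\mathcal E\Big[\sqrt\Omega+\sum\frac{g_n}{\sqrt\Omega}+\sum\frac{g_n}{1+\Omega\nu_n^2}\Big],
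\]
where the sums on the right run over the set in \eqref{occ2}. Equations \eqref{occ1} and \eqref{occ2} give \eqref{piece}.

For exceptional $r$ there is no small divisor. If $r=0$, then $\nu\gtrsim1/\Lambda$. If $r=1$, then $\nu$ vanishes only at grazing, where the factor $j$ in \eqref{h} cancels the zero. If $r=1/2$, the square bracket in \eqref{h} cancels it. In all three cases $\chi=H/(\mathrm e(-m\nu)-1)$ is bounded by $\mathcal E$ and has Lipschitz constant at most $\mathcal E/d$. The same summation by parts, together with \eqref{occ1}, gives \eqref{piece}. This completes the proof of \eqref{goal}.

Thus $Q$ changes by $O(\sqrt Q)$ during any part of a period, once the speed exceeds a fixed value. A slow particle can overshoot that value only by a bounded amount in one collision. It follows that $\sqrt Q$ grows by at most a constant per period, which is the first bound in \eqref{upper}. Likewise $Q^{3/2}$ grows by $O(Q)$ per period, while a full period at high speed contains $\gtrsim Q$ collisions. This gives the second bound and proves (ii).

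In conclusion, the fastest Fermi acceleration in the weakly driven elliptical billiard is $|\bm v|\asymp n^{2/3}$, which means that the energy grows like $t^4$. At a fixed amplitude, the initial condition can tune the exponent to any positive value up to this maximum. Crossing the separatrix is not necessary for acceleration, since two resonances of the librators suffice. Under condition \eqref{cond}, such crossings cannot raise the maximal exponent either. The bound \eqref{upper} is uniform, so it also applies to the mean velocity of any ensemble with bounded initial velocities. We have not shown that the accelerating trajectories have positive measure, and we do not derive the ensemble exponent $1/2$ observed in Ref.~\cite{Lenz09}. When \eqref{cond} fails, statement (i) remains valid, but we claim no upper bound.

\begin{thebibliography}{99}
\bibitem{Fermi} E. Fermi, Phys. Rev. \textbf{75}, 1169 (1949).
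\bibitem{LL} A. J. Lichtenberg and M. A. Lieberman, \textit{Regular and Chaotic Dynamics} (Springer, New York, 1992).
\bibitem{circle} S. Oliffson Kamphorst and S. Pinto de Carvalho, Nonlinearity \textbf{12}, 1363 (1999).
\bibitem{LRA} A. Loskutov, A. B. Ryabov, and L. G. Akinshin, J. Phys. A \textbf{33}, 7973 (2000).
\bibitem{GT} V. Gelfreich and D. Turaev, J. Phys. A \textbf{41}, 212003 (2008).
\bibitem{GRT} V. Gelfreich, V. Rom-Kedar, and D. Turaev, Chaos \textbf{22}, 033116 (2012).
\bibitem{LDS} F. Lenz, F. K. Diakonos, and P. Schmelcher, Phys. Rev. Lett. \textbf{100}, 014103 (2008).
\bibitem{Lenz09} F. Lenz, C. Petri, F. R. N. Koch, F. K. Diakonos, and P. Schmelcher, New J. Phys. \textbf{11}, 083035 (2009); arXiv:0904.3636.
\bibitem{OR} D. F. M. Oliveira and M. Robnik, arXiv:1103.6223.
\bibitem{DFT} C. P. Dettmann, V. Fain, and D. Turaev, Nonlinearity \textbf{31}, 667 (2018).
\bibitem{IN03} A. P. Itin and A. I. Neishtadt, arXiv:nlin/0306004.
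\bibitem{IN12} A. P. Itin and A. I. Neishtadt, arXiv:1112.3472.
\bibitem{Mather} J. N. Mather, Ann. Inst. Fourier \textbf{43}, 1349 (1993).
\bibitem{Bessi} U. Bessi, Nonlinear Anal. \textbf{26}, 1115 (1996).
\bibitem{AKN} V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, \textit{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, Berlin, 2006), Chap.~6.
\bibitem{BK} M. V. Berry and G. Klein, J. Phys. A \textbf{17}, 1805 (1984).
\bibitem{Berry} M. V. Berry, Eur. J. Phys. \textbf{2}, 91 (1981).
\bibitem{CF} S.-J. Chang and R. Friedberg, J. Math. Phys. \textbf{29}, 1537 (1988).
\bibitem{WW} E. T. Whittaker and G. N. Watson, \textit{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chaps.~20--22.
\end{thebibliography}

\end{document}
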